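# The algebraic entropy of Yang–Baxter monodromy maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselov proved that the monodromy maps of a reversible Yang–Baxter map commute, and asked whether their dynamics is integrable when the map is rational. We answer this question, in the sense of degree growth, for all quadrirational Yang–Baxter maps on $\mathbb C^d$. Every such map has a canonical quotient of Lyubashenko type, and every monodromy map has exactly the entropy of its quotient. The whole hierarchy has polynomial degree growth if and only if the Yang–Baxter map itself does. No Lax matrix or Poisson structure is assumed. For $d=1$ we prove at most quadratic growth without assuming quadrirationality.

## 1. Introduction

Let $X=\mathbb C^d$, $F=\mathbb C(X)$ and $P(x,y)=(y,x)$. A *reversible Yang–Baxter map* is here a birational map
$$R(x,y)=(\tau_y(x),\sigma_x(y))$$
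of $X^2$ with $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ and $R_{21}R=\mathrm{id}$. It is *quadrirational* if $\sigma_x$ and $\tau_x$ are birational for generic $x$. Rational parameters can be included among the coordinates of $X$.

The *monodromy maps* of $X^n$, $n\ge2$, are $T_i=R_{i,i+n-1}\cdots R_{i,i+1}$, with indices modulo $n$. For $m\in\mathbb Z^n$ put $T^m=T_1^{m_1}\cdots T_n^{m_n}$.

For a birational map $\phi$ put $\lambda(\phi)=\lim_k(\deg\phi^k)^{1/k}$. Its *algebraic entropy* is $\log\lambda(\phi)$. Zero entropy, and more strongly polynomial degree growth, are standard criteria of integrability [V3, BV].

### Previous results

Veselov [V1] proved that the $T_i$ commute, that $T_1\cdots T_n=\mathrm{id}$, and that they are isospectral when $R$ has a Lax matrix. He called it the main challenge to make their integrability precise for general birational $R$, and suggested starting with Cremona maps of $\mathbb C\times\mathbb C$; see also [V2].

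Later integrability results use additional structure or treat particular equations. Lax matrices can be read off from $R$ when it is given by the action of a matrix group [SV]. Poisson structures or Liouville integrability are known for special families [A, RV, KP]. Quadratic degree growth is known for affine Weyl groups acting on certain rational varieties [TT], and for staircase reductions of the discrete KdV equation [St]. Degrees of individual lattice equations can be computed from their singularities [M]. Roberts and Tran [RT] obtain polynomial growth for the Adler–Bobenko–Suris equations, subject to a conjecture on common factors.

For general non-degenerate $R$, the action of the *finite* symmetric group on $X^n$ is conjugate to the standard one [ESS, E], but this does not control the $T_i$. Quadrirationality was observed in [ABS] to hold in all the examples then known. I know of no previous determination of the entropy for general quadrirational maps.

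### New results

Let $R$ be reversible and quadrirational. Call $o\in X$ *admissible* if $\sigma_x$ and $\sigma_x^{-1}$ specialize at $x=o$ to mutually inverse birational maps. A general point is admissible. Fix any admissible $o$ and put
$$p=\sigma_o,\qquad F_0=\{f\in F:\ f(\sigma_x(y))\text{ does not depend on }x\}.$$
By Lemma 5.2 below, $p$ induces a birational map $p_0$ of a variety $X_0$ with function field $F_0$, and $R$ induces the Lyubashenko map $(x,y)\mapsto(p_0^{-1}x,p_0y)$ on $X_0^2$. The first dynamical degrees of $p_0^{\pm1}$ are
$$\lambda_\pm=\sup_{f\in F_0}\ \limsup_{k\to\infty}\big(1+\deg(f\circ p^{\pm k})\big)^{1/k}.$$
For $m\in\mathbb Z^n$ put
$$a_j=m_1+\dots+m_n-nm_j,\qquad A=\max_j a_j\ge0,\qquad B=-\min_j a_j\ge0 .$$

**Theorem 1.** Let $R$ be a reversible quadrirational Yang–Baxter map on $\mathbb C^d$.

**(a)** We have $\lambda(p^{\pm1})=\lambda_\pm$, and for all $n\ge2$ and $m\in\mathbb Z^n$,
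$$\lambda(T^m)=\max(\lambda_+^A,\lambda_-^B).$$
In particular $\lambda(T_i)=\max(\lambda_+,\lambda_-^{n-1})$ and $\lambda(R)=\max(\lambda_+,\lambda_-)$.

**(b)** The following are equivalent:

1. for every $f\in F_0$, $\deg(f\circ p^k)$ is polynomially bounded in $|k|$;
2. $\deg p^k$ is polynomially bounded in $|k|$;
3. there is $c$ such that $\deg T^m\le C_n(1+\|m\|)^c$ for all $n$ and $m$;
4. $R$ has polynomial degree growth.

**(c)** With $C$ depending only on $R$ and $o$,
$$\deg T^m\le Cn\,(1+A+B)^3\max_{-B\le s\le A}\deg p^s .$$

A Lyubashenko map can have positive entropy: take $p_0$ to be a Hénon map. Theorem 1 says that this obvious obstruction is the only one. For example, the hierarchy has polynomial growth whenever $\dim X_0\le1$, and at most cubic growth if a single admissible $\sigma_o$ is projective linear.

**Theorem 2.**

**(a)** Let $R(\alpha,\alpha')$ be a reversible quadrirational Yang–Baxter map on $\mathbb C^d$, depending rationally on parameters in an irreducible variety. Suppose that the maps $\sigma_x$ lie in one group of birational maps of bounded degree. Then $\deg T^m\le Cn(1+A+B)^2$ for generic parameters.

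**(b)** Every reversible birational Yang–Baxter map of $\mathbb C\times\mathbb C$ other than $P$ is quadrirational. Hence the monodromy maps of every such map have at most quadratic degree growth.

Part (a) covers all quadrirational families with $d=1$, the matrix KdV map of [V1], and the geometric crystal map of [E]. We do not treat degenerate maps with $d\ge2$ or non-rational $X$, and we make no claim of Liouville integrability.

Sections 3 and 4 reduce the growth of the hierarchy to that of $p$. Sections 5–7 reduce the growth of $p$ to that of $p_0$. Section 8 proves Theorem 2(b).

## 2. Preliminaries

**Degrees.** The degree of a rational function is the larger of the degrees of its coprime numerator and denominator. The degree of a map is that of its reduced homogeneous representation; it lies between the maximum and the sum of the degrees of its components. The degree of a tensor field is the largest degree of its coefficients. "Degree in $u$" treats the other variables as constants.

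For a rational function $f$ of blocks of variables $u_1,\dots,u_s$, multihomogenization gives
$$\deg f(\phi_1,\dots,\phi_s)\le\sum_i(\deg_{u_i}f)\deg\phi_i. \tag{1}$$
In particular, the degree of a determinant is at most the sum of the degrees of its entries. Differentiation at most doubles a degree, and specializing parameters does not raise it. The letter $C$ denotes constants independent of word lengths and numbers of iterations.

We use two standard facts.

**Fact 1.** A finite-dimensional $\mathbb C(x)$-space of vector-valued rational functions of $(x,w)$ that is stable under differentiation in $x$ has a basis independent of $x$.

Indeed, choose evaluations of components at constant points $w$ which form a basis of the dual space. The derivatives of the dual basis are killed by all these evaluations, so they vanish.

**Fact 2.** Suppose a distribution of rank $k$ on $X$ has an algebraic family of $k$-dimensional integral subvarieties sweeping out a dense subset. Then its field of rational first integrals has transcendence degree $d-k$.

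Indeed, the integral subvariety through a general point is unique, and its Chow coordinates are first integrals.

**Coordinates on a cube.** The following formalism comes from [ESS, E], in Rump's notation [Ru]. The map $S=PR$ is an involution satisfying the braid relation. Put $x\cdot y=\sigma_x^{-1}(y)$. Involutivity and the first component of the braid relation give
$$S(x,x\cdot y)=(y,y\cdot x),\qquad \sigma_x\sigma_{x\cdot y}=\sigma_y\sigma_{y\cdot x}. \tag{2}$$

Let $x_1,\dots,x_N$ be independent generic points and put
$$y_l=\sigma_{x_1}\cdots\sigma_{x_{l-1}}(x_l).$$
This is a birational change of variables. For $I\subset[N]=\{1,\dots,N\}$ and $i\notin I$ define
$$\Lambda_\emptyset=\mathrm{id},\qquad y_i^I=\Lambda_I^{-1}(y_i),\qquad \Lambda_{I\cup i}=\Lambda_I\,\sigma_{y_i^I}.$$
By (2), $\Lambda_I$ does not depend on the order in which the elements of $I$ are added. It depends only on $y_I=(y_i)_{i\in I}$. Moreover,
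$$x_l=y_l^{[l-1]},\qquad S(y_i^I,y_j^{I\cup i})=(y_j^I,y_i^{I\cup j}).$$
Think of the entries of $X^N$ as carried by strands $1,\dots,N$, and of $S$ as a crossing of adjacent strands. Then:

$(\ast)$ After any sequence of crossings, strand $j$ carries $y_j^I$, where $I$ is the set of strands to its left.

## 3. Words in the maps $\sigma_x$

A *word* is a composition of maps $\sigma_x^{\pm1}$, where the points $x$ are admissible and may have coordinates in an extension of $\mathbb C$.

**Proposition 3.1.** A word of length $N\ge1$ and exponent sum $0$ has degree at most $CN$. Consequently, a word of length $N\geq 1$ and exponent sum $s$ has degree at most $CN\deg p^s$.

*Proof.* The second statement follows from the first by writing $g=p^s\circ(p^{-s}g)$. By specialization, it suffices to treat words with independent generic letters.

By (2), $\sigma_y^{-1}\sigma_x=\sigma_{y\cdot x}\sigma_{x\cdot y}^{-1}$. The map $(x,y)\mapsto(x\cdot y,y\cdot x)$ is birational, since $y\cdot x=\tau_{x\cdot y}(x)$. So we may move all inverse letters to the left while keeping the letters independent and generic. It remains to show that
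$$\Phi=\Lambda_{[N]}(y')^{-1}\Lambda_{[N]}(y)$$
has degree $O(N)$ for independent generic $y,y'\in X^N$.

Put $K=\mathbb C(y)$, $K'=K(y')$ and $\Lambda=\Lambda_{[N]}(y)$. Write
$$w=\Lambda^{-1}(z)=[Q_0(y;z):\dots:Q_d(y;z)]$$
with coprime $Q_a\in K[z]$. Let $\partial_i$ denote any partial derivative in a coordinate of $y_i$, at fixed $z$.

*Step 1: few derivatives suffice.* Fix $i$, and put $J=[N]\setminus i$ and $x=y_i^J$. Then $\Lambda^{-1}=\sigma_x^{-1}\Lambda_J^{-1}$ and $K=\mathbb C(y_J)(x)$. The derivatives $\partial_i$ and the partial derivatives in $x$ are $K$-linear combinations of each other.

Represent $\sigma_x^{-1}$ by coprime forms whose coefficients are polynomials in $x$ of degree at most $\delta$. Substituting a coprime representation of $\Lambda_J^{-1}$ gives a multiple of $(Q_a)$. Any common irreducible factor defines a hypersurface that $\Lambda_J^{-1}$ maps into the base locus of $\sigma_x^{-1}$. This hypersurface is contracted by $\Lambda_J^{-1}$, so it is defined over $\mathbb C(y_J)$.

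Thus, up to a common scalar in $K$, the $Q_a$ are polynomials of degree at most $\delta$ in $x$. Every derivative of $Q_a$ of order $\delta+1$ in $y_i$ is therefore a $K$-linear combination of lower derivatives in $y_i$.

Let $V$ be the $K$-span of all $y$-derivatives of all $Q_a$. By induction on the total order, $V$ is spanned by the derivatives of order at most $\delta$ in each $y_i$. By Fact 1, $V$ has a basis independent of $y$. Hence
$$Q_a(y';z)\in K'V. \tag{3}$$

*Step 2: a formula for the degree.* Let $v$ run over the valuations of irreducible hypersurfaces of $\mathbb P^d_w$ over $K'$. Put
$$\nu(v)=\min_av(Q_a(y;z)),\qquad \nu'(v)=\min_av(Q_a(y';z)).$$
A map $[f_0:\dots:f_d]$ has degree $-\sum_v\deg v\cdot\min_av(f_a)$. As functions of $w$, our two tuples represent the identity and $\Phi$. So
$$\deg\Phi-1=\sum_v(\nu(v)-\nu'(v))\deg v. \tag{4}$$
If $\Lambda$ does not contract $v$, then $v$ is the valuation of a hypersurface of $\mathbb P^d_z$, and $\nu(v)=\nu'(v)$. Indeed, both are $0$ on affine hypersurfaces and $-\max_a\deg Q_a$ at infinity. So only contracted hypersurfaces contribute to (4), and these are defined over $K$.

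*Step 3: the loss under differentiation.* In the coordinates $(y,w)$, the derivation $\partial_i$ is a partial derivative in $y_i$ plus a vector field $\xi$ on $\mathbb P^d_w$. This field is a $K$-linear combination of the $d$ fields $(\partial_x\sigma_x^{-1})\circ\sigma_x$, with $x=y_i^J$. Its poles are therefore bounded by an effective divisor $E_i$ whose degree $C_0$ is independent of $i$ and $N$.

Let $v$ be contracted, with local equation $\pi$, and let $n_i$ be its multiplicity in $E_i$. We claim that
$$v(\partial_if)\ge v(f)-2n_i\qquad(f\in K(w)). \tag{5}$$
The bound $v(f)-n_i-1$ is immediate, and proves (5) when $n_i\ge1$.

Suppose $n_i=0$. Choose standard affine charts containing the generic point of the hypersurface and its image. The Jacobian $\mathcal J=\det(\partial z/\partial w)$ has $v(\mathcal J)>0$. Differentiating $\partial_iz=0$ in $w$ gives
$$\partial_i\mathcal J=-(\operatorname{div}\xi)\,\mathcal J .$$
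Hence $v(\partial_i\mathcal J)\ge v(\mathcal J)$. In characteristic zero this forces $\pi\mid\partial_i\pi$, which proves (5).

By (3) and (5), $\nu'(v)\ge\nu(v)-2\delta\sum_in_i$. Now (4) gives $\deg\Phi\le1+2\delta C_0N$. ∎

## 4. Degrees of the monodromy maps

**Lemma 4.1.** If $I\subset[N]$, $j\in[N]\setminus I$ and $|I|=l-1$, then
$$\deg_{x_i}y_j^I\le CN^2\deg p^{\,i-l}.$$

*Proof.* Put $J=[i-1]$. Use as coordinates $x_1,\dots,x_{i-1}$ and $u_s=y_s^J$ for $s\ge i$. Each $u_s$ has bounded degree in $x_i$, because $u_i=x_i$ and, for $s>i$, $u_s$ is $\sigma_{x_i}$ applied to a point independent of $x_i$.

If $s=j$, then $y_j^I=\Lambda_I^{-1}\Lambda_J(u_s)$. If $s\in I$, then
$$y_j^I=\big(\Lambda_{I\setminus s}^{-1}\Lambda_J(u_s)\big)\cdot y_j^{I\setminus s}.$$
In both formulas, nothing else depends on $u_s$. For the remaining $s$, the point $y_j^I$ is independent of $u_s$.

The two words have exponent sums $i-l$ and $i-l+1$. By Proposition 3.1, the degree in each $u_s$ is at most $CN\deg p^{i-l}$. Apply (1). ∎

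**Proof of Theorem 1(c).** Since $T_1\cdots T_n=\mathrm{id}$, we may assume that all $m_i\ge0$. Regard $X^n$ as the space of $n$-periodic sequences. The map $T_i$ makes each strand congruent to $i$ modulo $n$ cross the $n-1$ strands on its right. Thus $T^m$ is a finite succession of periodic layers of crossings, in which strand $s$ moves from position $s$ to position $s-a_s$.

Apply the same crossings to a generic non-periodic sequence. The final entry at position $l$ can be computed in a large finite window, where by $(\ast)$ it equals some $y_j^I$. All strands $s<l-B$ of that window belong to $I$, and no strand $s>l+A$ belongs to $I\cup j$. So the entry is given by the same formula in the window $[l-B,l+A]$, of size $N=1+A+B$.

Summing Lemma 4.1 over this window bounds the total degree of the entry by
$$CN^3\max_{-B\le s\le A}\deg p^s.$$
Every layer is birational on periodic sequences, so we may specialize to a generic periodic sequence. This does not raise the degree. Finally, sum over the $n$ components. ∎

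**Proof of Theorem 2(a).** Give each strand its own generic parameter, treated as a constant. The formulas of Section 2 remain valid, with $\Lambda_I$ depending also on the parameter of the strand on which it acts. The two words in Lemma 4.1 now have bounded degree, so that lemma gives $CN$, and the preceding proof gives $CnN^2$. The parameters can be specialized periodically because congruent strands never cross. ∎

## 5. The linearized equation and the quotient

Define a linear map $r(x,y):T_xX\to T_yX$ by
$$r(x,y)=\partial_x\sigma_x(w)\big|_{w=x\cdot y}.$$
The tangent vectors $(u,r(x,y)u)$ are exactly those that leave $x\cdot y$ fixed.

Let $I=[N]$, let $w$ be a further generic point, and put $z=\Lambda_I(w)$. Let $Z_i=\partial z/\partial y_i$ at fixed $w$. Let $M$ be the block matrix with $M_{ll}=1$ and $M_{il}=r(y_l,y_i)$ for $i\ne l$.

**Lemma 5.1.** The matrix $M$ is invertible, and $\sum_iZ_iM_{il}=r(y_l,z)$ for every $l$.

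*Proof.* The $l$-th block column of $M$ spans the space $W_l$ of variations of $y_I$ that fix all $y_l\cdot y_i$, $i\neq l$. Such variations fix every $y_i^J$ with $l\in J$.

Order $I$ with $l$ first. Then $\Lambda_I=\sigma_{y_l}\sigma_{x_2'}\cdots\sigma_{x_N'}$, where the $x'_s$ are fixed along $W_l$. This gives the identity.

For $i\ne l$, the point $y_i^{I\setminus i}$ is fixed along $W_l$. On the other hand, the differential of
$$y_l^{I\setminus l}=\tau_{x_N'}\cdots\tau_{x_2'}(y_l)$$
is injective on $W_l$. So the spaces $W_l$ are linearly independent. ∎

Put $q=p^{-1}$. For $\mathbf x=(x_1,\dots,x_d)\in X^d$ put
$$\psi(\mathbf x;z)=\sigma_{x_d}^{-1}\cdots\sigma_{x_1}^{-1}p^d(z).$$

**Lemma 5.2.**

(i) The field $F_0$ is algebraically closed in $F$, and $p^*F_0=F_0$. For $f\in F_0$ we have $f\circ\sigma_x=f\circ p$ and $f\circ\tau_x=f\circ p^{-1}$.

(ii) The map $(\mathbf x,z)\mapsto(\psi(\mathbf x;z),z)$ dominates the irreducible variety with function field $\operatorname{Frac}(F\otimes_{F_0}F)$.

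(iii) For general $y_0\in X$, each component $\omega$ of $r(\,\cdot\,,y_0)$ is a 1-form with $\deg q^{k*}\omega=O(k)$.

*Proof.* Let $\mathcal D$ be the distribution spanned at $z$ by the images of $r(x,z)$, for varying $x$. Its field of first integrals is $F_0$, which is therefore algebraically closed in $F$. In particular $F\otimes_{F_0}F$ is a domain.

By Lemma 5.1, the differential of $y_I\mapsto\Lambda_I(w)$ has image
$$\sum_{l\in I}\operatorname{im}r(y_l,z)\subset\mathcal D_z. \tag{6}$$
Equality holds when $|I|\ge d$, since each new generic summand enlarges the sum until it equals $\mathcal D_z$.

(i) By (6) with $|I|=2$, the function $f\circ\sigma_{x_1}\sigma_{x_2}$ is independent of $x_1,x_2$ for $f\in F_0$. Thus $p^*F_0\subset F_0$. Both fields are algebraically closed in $F$ and have the same transcendence degree, so they are equal. It follows that $f\circ\sigma_y^{-1}=f\circ p^{-1}$. Hence $f(\tau_{x\cdot y}(x))=f(y\cdot x)=f(p^{-1}x)$.

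(ii) By (6) and Fact 2, $\operatorname{trdeg}(F/F_0)=\operatorname{rank}\mathcal D$. By (6) this is also the rank of $\partial_{\mathbf x}\psi$, since the parameter derivatives of a map and of its inverse have the same rank. By (i), $f(\psi(\mathbf x;z))=f(z)$ for $f\in F_0$. Comparing dimensions gives (ii).

(iii) Only $O(N)$ entries of $M$ depend on $y_i$, and each has bounded degree. By Lemma 5.1 and Cramer's rule, $Z_i$ has degree $O(N)$ in $y_i$ at fixed $z$. With $J=I\setminus i$ and $z'=\Lambda_J^{-1}(z)$, the chain rule gives
$$Z_i=D\Lambda_J(z')\;r(\Lambda_J^{-1}y_i,z')\;D\Lambda_J^{-1}(y_i).$$
The first factor is independent of $y_i$, so the product of the other two has degree $O(N)$ in $y_i$. Specialize $z'$ to $y_0$ and the letters of $\Lambda_J$ to $o$. ∎

## 6. The quotient accounts for all the growth

Fix $\mu\ge1$. Call a sequence *slow* if it is $O(k^c\mu^k)$ for some $c$. Call a rational function or tensor field $t$ on $X$ *slow* if the sequence $\deg q^{k*}t$ is slow. Let $L\subset F$ be the field of slow functions.

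**Proposition 6.1.** If $F_0\subset L$, then $L=F$.

We assume $F_0\subset L$ throughout this section.

### 6.1. Slow tensors

**(S1)** The field $L$ is algebraically closed in $F$, by the rational root theorem. Sums, products, contractions and differentials of slow tensors are slow. By Cramer's rule, if a slow tensor is an $F$-linear combination of $F$-independent slow tensors, then the coefficients lie in $L$.

**(S2)** For admissible $x\in X(\mathbb C)$, the maps $\sigma_x^{\pm1}$ preserve slowness. This is clear for $q^{\pm1}$. For a word $g$ of exponent sum zero it follows from Proposition 3.1 and
$$q^{k*}g^*t=(q^{-k}gq^k)^*q^{k*}t .$$

**(S3)** For admissible $x_0$, the vector fields $\partial_x(\sigma_x^{-1}\sigma_{x_0})|_{x=x_0}$ are slow. Indeed, their pullbacks by $q^k$ are derivatives of the family $q^{-k}\sigma_x^{-1}\sigma_{x_0}q^k$, which has degree $O(k)$.

**(S4)** A finite-dimensional $q^*$-stable $L$-space of tensors consists of slow tensors. Indeed, suppose $q^*$ acts on a basis by a matrix $G$ over $L$. Then $q^{k*}$ acts by a product of the matrices $q^{j*}G$, $j<k$. By (1), each entry of this product has degree at most the sum of the degrees of all entries of the factors.

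### 6.2. A criterion for slowness

**Lemma 6.2.** Let $f\in F$. Suppose that $f(x\cdot y)$ is a rational function of $y$ and of slow functions of $x$. Then $f$ is slow.

*Proof. Step 1: the sequence $D_k=\deg_{\mathbf x}f(q^k\psi(\mathbf x;z))$ is slow.*

Put $N=k+d$, fix $i\in[N]$, and put $J=[N]\setminus i$. Then
$$f(\Lambda_{[N]}^{-1}z)=f(\Lambda_J^{-1}y_i\cdot\Lambda_J^{-1}z).$$
By hypothesis, this depends on $y_i$ through a fixed rational expression in finitely many functions $\ell(\Lambda_J^{-1}y_i)$, with $\ell\in L$. Since
$$\ell\circ\Lambda_J^{-1}=(\ell\circ q^{N-1})\circ(p^{N-1}\Lambda_J^{-1}),$$
Proposition 3.1 shows that the degree in $y_i$ is slow, uniformly in $i$.

Each $y_i=\sigma_{x_1}\cdots\sigma_{x_{i-1}}(x_i)$ has bounded degree in $\mathbf x=(x_1,\dots,x_d)$. By (1), the degree of $f(\sigma_{x_N}^{-1}\cdots\sigma_{x_1}^{-1}z)$ in $\mathbf x$ is slow. Now set $x_{d+1}=\dots=x_N=o$ and replace $z$ by $p^d(z)$.

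*Step 2: heights.* Let $\kappa$ be an algebraically closed field of infinite transcendence degree over $\mathbb C$, and put $\Omega=\overline{\kappa(t)}$. A projective point over $\Omega$ is a morphism from a finite cover $\Gamma$ of the $t$-line. Its *height* $h$ is the degree of this morphism divided by the degree of the cover. By *new constants* we mean elements of $\kappa$ algebraically independent over a field of definition of everything chosen before.

We use the following extension principle. Let $E\subset E'$ be finitely generated fields over $\mathbb C$, with fixed generators. An embedding $E\to\Omega$ extends to $E'$ so that a fixed transcendence basis of $E'/E$ goes to new constants. The generators of $E'$ satisfy fixed algebraic equations over that basis and $E$. Their heights are therefore at most $C$ times the sum of the heights of the generators of $E$.

Call a point of $X(\Omega)$ *generic* if it defines an embedding $F\to\Omega$. Write $w\sim z$ if two such embeddings agree on $F_0$. Let $w_0$ be a generically parametrized line, so that $h(g(w_0))=\deg g$ for all $g\in F$. Choose a slow nondecreasing sequence $\Delta_j\ge1$ bounding $\deg(g\circ q^j)$ for a finite set of generators $g$ of $F_0$.

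We construct generic points $w_j\sim q^jw_0$, with $h(w_j)\le C\Delta_j$, such that
$$h(g(qw_{j-1}))\le h(g(w_j))+C\Delta_j\deg_{\mathbf x}(g\circ\psi)\qquad\text{for all }g\in F. \tag{7}$$

Given $w_{j-1}$, apply the extension principle to $F_0\subset F$. This gives $z\sim q^jw_0$ with $h(z)\le C\Delta_j$. Because new constants were used, the pair $(qw_{j-1},z)$ defines an embedding of $F\otimes_{F_0}F$. By Lemma 5.2(ii) and the extension principle,
$$qw_{j-1}=\psi(\mathbf x';z),\qquad h(\mathbf x')\le C\Delta_j,$$
with $(\mathbf x',z)$ generic. Put $w_j=\psi(\mathbf c;z)$, where $\mathbf c$ consists of new constants. Then $w_j\sim z$ and $h(w_j)\le C\Delta_j$, with $C$ independent of $j$.

To check (7), write $g\circ\psi=U/V$ with $U,V\in\mathbb C(z)[\mathbf x]$ coprime. Let $H$ be the height of the joint coefficient vector of $U$ and $V$. The ultrametric inequality gives
$$h(g(\psi(\mathbf x';z)))\le H+h(\mathbf x')\deg_{\mathbf x}(g\circ\psi).$$
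On $\Gamma\times\mathbb A^{d^2}$, regard $U,V$ as sections of the line bundle on $\Gamma$ generated by their coefficients. They have no common divisor, so their common zero set has codimension at least two. It therefore misses $\Gamma\times\{\mathbf c\}$. Thus $h(g(w_j))=H$, which proves (7).

*Step 3.* Apply (7) to $g=f\circ q^{k-j}$ and sum over $1\le j\le k$:
$$\deg(f\circ q^k)\le C\Delta_k+C\sum_{j=1}^k\Delta_jD_{k-j}.$$
The right-hand side is slow. ∎

### 6.3. Proof of Proposition 6.1

Suppose that $e=\operatorname{trdeg}(F/L)>0$. Let $\mathcal H$ be the $F$-space of rational vector fields that kill $L$. It has dimension $e$, and its field of first integrals is $L$. We shall show that, along $\mathcal H$, both partial derivatives of $x\cdot y$ are constant invertible matrices in a suitable frame. This will contradict (2).

For a vector field $\xi$ on $X$, let $\xi_x$ be the field on $X^2$ acting on $x$ with $y$ fixed. Regard $r(\xi)$ as a field on $X^2$ in the $y$-direction, and put
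$$\hat\xi=\xi_x+r(\xi),\qquad w=x\cdot y .$$
In the coordinates $(x,w)$, the field $\hat\xi$ is $\xi$ acting on $x$ alone.

*Step 1: a constant space of vector fields.* Choose a transcendence basis $\ell_1,\dots,\ell_{d-e}$ of $L$. Complete the $\mathrm d\ell_j$ to an $L$-basis of the slow 1-forms by forms $\theta_1,\dots,\theta_s$. By (S1) this basis is independent over $F$. So $s\le e$, and the $\theta_a$ are independent on $\mathcal H$.

By Lemma 5.2(iii),
$$r=\sum_a\theta_a(x)\,U_a+\sum_j\mathrm d\ell_j(x)\,V_j,$$
where $U_a,V_j$ are fields in the $y$-direction whose coefficients are killed by $\eta_x$ for all $\eta\in\mathcal H$. In particular, $r(\mathcal H)$ is the $\mathbb C(x)$-span of the $U_a$.

Let $\eta\in\mathcal H$, let $\xi$ be arbitrary, and write $\mathcal L$ for the Lie derivative. From $[\hat\xi,\hat\eta]=\widehat{[\xi,\eta]}$ we obtain
$$[\hat\xi,r(\eta)]=r([\xi,\eta])+[\eta_x,r(\xi)]=\sum_a(\mathcal L_\eta\theta_a)(\xi)\,U_a. \tag{8}$$
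Thus, in the coordinates $(x,w)$, the space $r(\mathcal H)$ is stable under differentiation in $x$. By Fact 1,
$$r(\mathcal H)=\mathbb C(x)\otimes\mathfrak z,$$
where $\mathfrak z$ is a complex space of vector fields in $w$, of dimension at most $s$. Specializing $x$ and using (S3) shows that the elements of $\mathfrak z$ are slow.

*Step 2: $\mathfrak z$ spans $\mathcal H$.* We have $\eta_x(w)=-r(\eta)(w)$. So the map $x\mapsto x\cdot y$ sends $\mathcal H$ onto the distribution $F\mathfrak z$. The leaves of $\mathcal H$ are algebraic, and their images are integral subvarieties of $F\mathfrak z$ of full dimension. By Fact 2, the field $F'$ of first integrals of $\mathfrak z$ has transcendence degree $d-\dim_FF\mathfrak z$.

For $f\in F'$, the function $f(x\cdot y)$ is killed by all $\eta_x$, $\eta\in\mathcal H$. It therefore lies in $L(y)$, and Lemma 6.2 gives $f\in L$. Hence $F'\subset L$, and
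$$e\le\dim_FF\mathfrak z\le\dim_{\mathbb C}\mathfrak z\le s\le e .$$
Equality holds throughout. So $F\mathfrak z=\mathcal H$, the slow 1-forms span all 1-forms, the $U_a$ are independent over $\mathbb C(x)$, and $r:\mathcal H\to\mathbb C(x)\otimes\mathfrak z$ is an isomorphism.

*Step 3: a canonical frame.* Put
$$\mathfrak c=\{\eta\in\mathcal H:\ \mathcal L_\eta\omega=0\text{ for every slow 1-form }\omega\}.$$
By (8), $\eta\in\mathfrak c$ if and only if $r(\eta)\in\mathfrak z$. Thus $\mathfrak c$ has complex dimension $e$ and spans $\mathcal H$. By (S2), every admissible $\sigma_x^{\pm1}$ preserves $\mathfrak c$. By (S4), applied to $L\mathfrak c$, its elements are slow.

Every $\eta\in\mathfrak c$ commutes with every slow vector field $\xi$, because for slow $\omega$,
$$\omega([\eta,\xi])=\eta(\omega(\xi))-(\mathcal L_\eta\omega)(\xi)=0 .$$
Applied to the fields in (S3), this shows that
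$$\beta=(\sigma_x^{-1})_*|_{\mathfrak c}\in GL(\mathfrak c)$$
is independent of $x$.

By (S1), $\mathfrak z\subset L\mathfrak c$. So there is an invertible matrix $\rho$ over $L$ with $-r(\eta)=\rho(w)\eta$ for $\eta\in\mathfrak c$. To summarize: varying $y$ along $\eta$ moves $w=x\cdot y$ along $\beta\eta$, and varying $x$ along $\eta$ moves it along $\rho(w)\eta$.

*Step 4: $\rho$ is constant.* First observe that
$$f\in F,\quad \mathfrak cf\subset L\quad\Longrightarrow\quad f\in L. \tag{9}$$
Indeed, such functions form a $q^*$-stable $L$-space of dimension at most $e+1$, so (S4) applies.

Choose a $\mathfrak c$-valued slow 1-form $\theta$ with $\theta(\eta)=\eta$ for $\eta\in\mathfrak c$. Then $\mathcal L_{g\eta}\theta=\mathrm dg\otimes\eta$ for $g\in F$. Let $\Theta=(\sigma_x^{-1})^*\theta$, a 1-form in $y$ depending on the parameter $x$. For $\eta\in\mathfrak c$,
$$\eta_x\Theta=(\sigma_x^{-1})^*\mathcal L_{\rho\eta}\theta=\mathrm d_y\big(\rho(x\cdot y)\eta\big). \tag{10}$$
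The entries of $\rho$ lie in $L$, and $x\mapsto x\cdot y$ sends $\mathcal H$ into $\mathcal H$. So the coefficients of the right-hand side are killed by $\mathcal H$ acting on $x$.

Apply (9) to the coefficients of $\Theta$, at each general value of $y$. It gives $\eta_x\Theta=0$. By (10), $\rho$ is constant.

*Step 5: the contradiction.* The second identity in (2) says that
$$(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).$$
Differentiating in $x$ along $\mathfrak c$ gives $\rho^2+\beta\rho=\rho\beta$. This is the relation for linear solutions studied in [ESS], where it leads to nilpotency. Here $\rho$ is invertible, so
$$\mathrm{id}_{\mathfrak c}=\beta\rho^{-1}-\rho^{-1}\beta .$$
Taking traces gives $e=0$, a contradiction. Thus $F$ is algebraic over $L$, and $L=F$ by (S1). ∎

## 7. Proof of Theorem 1(a) and (b)

Proposition 6.1 controls the powers of $p^{-1}$. For the powers of $p$, use the mirror solution $\tilde S=PSP$, which interchanges $\sigma$ and $\tau$. Let $\tilde p=\tau_{o'}$, with $o'$ admissible for $\tilde S$. Lemma 5.2(i), applied to both solutions, shows that they have the same field $F_0$, and that $\tilde p^{-1}$ acts on it as $p$.

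Reversing the order of the factors of $X^N$ turns crossings of $S$ into crossings of $\tilde S$. The entry $y_N=\sigma_{x_1}\cdots\sigma_{x_{N-1}}(x_N)$ becomes an output at position $N$, and $x_N$ becomes the input at position $1$. Lemma 4.1 for $\tilde S$, followed by specialization, gives
$$\deg p^{N-1}\le CN^2\deg\tilde p^{\,1-N}.$$
Proposition 6.1, applied to $S$ and to $\tilde S$, now yields the following for either sign and every $\mu\geq1$:

> If $\deg(f\circ p^{\pm k})$ is slow for all $f\in F_0$, then $\deg p^{\pm k}$ is slow.

Taking any $\mu>\lambda_\pm$ gives $\lambda(p^{\pm1})\le\lambda_\pm$, and the reverse inequality is clear. Applying Theorem 1(c) to $km$ and letting $k\to\infty$ gives
$$\lambda(T^m)\le\max(\lambda_+^A,\lambda_-^B).$$

By Lemma 5.2(i), the $j$-th component of $T^{km}$ satisfies
$$f\big((T^{km}x)_j\big)=f(p^{ka_j}x_j)\qquad(f\in F_0).$$
Hence
$$\deg(f\circ p^{ka_j})\le\deg f\cdot\deg T^{km}. \tag{11}$$
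Consecutive terms of the sequence $\deg(f\circ p^k)$ differ by bounded factors, so (11) gives $\lambda(T^m)\ge\max(\lambda_+^A,\lambda_-^B)$. This proves (a).

In (b), the case $\mu=1$ above gives $1\Rightarrow2$, and Theorem 1(c) gives $2\Rightarrow3$. For $n=2$ we have $T_1=R$ and $(a_1,a_2)=(-1,1)$. So $3\Rightarrow4$, and (11) gives $4\Rightarrow1$. ∎

## 8. Proof of Theorem 2(b)

Now $d=1$, and we do not assume quadrirationality. Let $a$ be the degree of $\sigma_x$ for generic $x$.

Suppose $a=0$, so that $\sigma_x(y)=\phi(x)$. Involutivity and the first component of the braid relation give $\phi^2=\mathrm{id}$ and $\phi^2=\phi$. Thus $S(x,y)=(x,g_x(y))$. The second components then give $g_x^2=\mathrm{id}$ and $g_x^2=g_x$. So $S=\mathrm{id}$ and $R=P$.

It remains to exclude $a\ge2$. The mirror argument then treats $\tau$, and Theorem 2(a) applies with the group $PGL_2$.

*Critical values are constant.* Put $\Sigma_k=\sigma_{x_1}\cdots\sigma_{x_k}$ and $y_l=\Sigma_{l-1}(x_l)$. Crossings on $X^k$ leave $\Sigma_k$ unchanged and permute the $y_l$. The $y_l$ are algebraically independent, and $x_1,\dots,x_k$ are algebraic over $\mathbb C(y_1,\dots,y_k)$. Hence $\Sigma_{kN}$ has $N$ left factors of the form $\Sigma_k$, whose parameters are algebraic over disjoint blocks of the $y_l$.

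If $\Sigma_k$ had a non-constant critical value, then $\Sigma_{kN}$ would have $N$ distinct critical values, each with at most $a^{kN}-a^{k(N-1)}$ preimages. Riemann–Hurwitz would give $Na^{k(N-1)}\le2a^{kN}-2$, which fails for large $N$. So the critical values of all the $\Sigma_k$ form a constant set $\mathcal B\subset\mathbb P^1$, with $|\mathcal B|\ge2$ and $\sigma_x(\mathcal B)\subset\mathcal B$.

Consider the vector field $(\partial_x\sigma/\partial_y\sigma)\,\partial_y$. It is regular on $\mathbb P^1$ because the critical values of $\sigma_x$ are constant. It vanishes on $\mathcal B$ because each point of $\mathcal B$ has constant image. If $|\mathcal B|\ge3$, the field is zero, so $\sigma_x=\phi$ is independent of $x$. Involutivity then gives $\phi(\tau_y(x))=x$, contradicting $a\ge2$.

*The case $|\mathcal B|=2$.* Normalize $\mathcal B=\{0,\infty\}$. Then $\sigma_x(y)=c(x)y^b$ with $b=\pm a$. Writing $(u,v)=S(x,y)$, we have
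$$u=c(x)y^b,\qquad x=c(u)v^b,\qquad c(x)c(y)^b=c(u)c(v)^b. \tag{12}$$

Suppose $t\in\mathbb C^*$ is a zero or pole of $c$. By the second equation, its order is divisible by $b$, so $\deg c\ge2$. For general $x$, the non-constant function $v$ takes the value $t$ at some $y_0\in\mathbb P^1$. There $c(u)=xt^{-b}$ is finite and non-zero. By the third equation, $y_0$ is a zero or pole of $c$. There are finitely many such points, so for one of them
$$c\big(c(x)y_0^b\big)=xt^{-b}$$
identically in $x$. This forces $\deg c=1$, a contradiction.

Therefore $c(x)=c_0x^\alpha$, and $v^b$ is a constant multiple of $x^{1-\alpha^2}y^{-\alpha b}$. Comparing exponents of $y$ in the third equation of (12) gives $\alpha=0$. Then $x$ is a $b$-th power in $\mathbb C(x,y)$, which is impossible. ∎

## References

[A] V. E. Adler, *Recuttings of polygons*, Funct. Anal. Appl. 27 (1993).

[ABS] V. E. Adler, A. I. Bobenko, Yu. B. Suris, *Geometry of Yang–Baxter maps: pencils of conics and quadrirational mappings*, Comm. Anal. Geom. 12 (2004), 967–1007.

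[BV] M. P. Bellon, C.-M. Viallet, *Algebraic entropy*, Comm. Math. Phys. 204 (1999), 425–437.

[E] P. Etingof, *Geometric crystals and set-theoretical solutions to the quantum Yang–Baxter equation*, arXiv:math/0112278.

[ESS] P. Etingof, T. Schedler, A. Soloviev, *Set-theoretical solutions to the quantum Yang–Baxter equation*, Duke Math. J. 100 (1999), 169–209.

[KP] T. E. Kouloukas, V. G. Papageorgiou, *Poisson Yang–Baxter maps with binomial Lax matrices*, J. Math. Phys. 52 (2011), 073502.

[M] T. Mase, *Exact calculation of degrees for lattice equations: a singularity approach*, arXiv:2402.16206.

[RT] J. A. G. Roberts, D. T. Tran, *Algebraic entropy of (integrable) lattice equations and their reductions*, arXiv:1703.01069.

[Ru] W. Rump, *A decomposition theorem for square-free unitary solutions of the quantum Yang–Baxter equation*, Adv. Math. 193 (2005), 40–55.

[RV] N. Reshetikhin, A. P. Veselov, *Poisson Lie groups and Hamiltonian theory of the Yang–Baxter maps*, preprint, 2005.

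[St] *Staircase reductions of the discrete KdV equation as pseudo-automorphisms in arbitrarily high dimension*, arXiv:2612.09364.

[SV] Yu. B. Suris, A. P. Veselov, *Lax matrices for Yang–Baxter maps*, J. Nonlinear Math. Phys. 10, suppl. 2 (2003), 223–230.

[TT] T. Tsuda, T. Takenawa, *Tropical representation of Weyl groups associated with certain rational varieties*, arXiv:math/0607661.

[V1] A. P. Veselov, *Yang–Baxter maps and integrable dynamics*, Phys. Lett. A 314 (2003), 214–221; arXiv:math/0205335.

[V2] A. P. Veselov, *Yang–Baxter maps: dynamical point of view*, MSJ Mem. 17 (2007), 145–167.

[V3] A. P. Veselov, *Growth and integrability in the dynamics of mappings*, Comm. Math. Phys. 145 (1992), 181–193.
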